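\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Exact Games without Countably Additive Majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper constructs an exact game with countably many players that is continuous from above at every coalition and lies below no finite countably additive measure. Countably additive allocations approximate its core to any degree, yet no finite subsidy makes one of them acceptable to all coalitions. Hence Schmeidler's conjecture, that an exact game continuous at the empty set has a countably additive core element, fails with countably many players and under a much stronger hypothesis. The construction also solves Radul's coincidence problem: on every infinite compact Hausdorff space, the exact capacities that are not strongly exact are dense among all exact capacities. For Maxmin Expected Utility, one-sided continuity on all simple acts yields countably additive priors on a countable state space, but continuity on acts with a bounded number of outcomes does not.
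\end{abstract}

\newpage
\section{Introduction}\label{intro}

An exact game is the lower envelope of a set of finitely additive probabilities. It can be read as a cooperative game in which each coalition is held to its worth by some core allocation, or as the betting rates of a decision-maker with multiple priors. Under either reading, one would like the probabilities to be countably additive. With countably many players, for instance, a core allocation that is only finitely additive pays the grand coalition more than the sum of what its members receive.

Two continuity conditions bear on this issue. \citet{Schmeidler1972} shows that \textbf{continuity at the grand coalition} is equivalent to countable additivity of \textit{every} core element. \textbf{Continuity at the empty coalition} is necessary for countable additivity of \textit{some} core element, and he conjectured that it is also sufficient.

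On uncountable spaces the conjecture is known to fail, even for convex games. Those failures come from obstructions to extending a measure, and they have no counterpart when the players are countable. In the countable case the conjecture is true for convex games, and for every exact game it is true up to an arbitrarily small error. What remains is whether the error can be removed. A topological form of this question is posed as an open problem by \citet{Radul2026}: if a capacity on a compact space is the infimum of a compact convex set of probability measures, is each of its values attained in the core?

In this paper, I answer both questions in the negative. The failure is stronger than the absence of a core element, and the following notion measures it.

\begin{definition}\label{majorant}
A \textbf{countably additive majorant} of a game $v$ is a finite, nonnegative, countably additive measure $q$ such that $q(A)\geq v(A)$ for every coalition $A$.
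\end{definition}

The total mass of $q$ is unrestricted. Thus a game without such a majorant cannot be stabilized by payments to individual players, however much is added to the worth of the grand coalition.

Theorem \ref{main} provides an exact game with countably many players that has no countably additive majorant and is continuous from above at \textit{every} coalition. Since mixing with this game destroys all countably additive majorants, Corollary \ref{dense} finds counterexamples arbitrarily close to any exact game with the same continuity, on any infinite sigma-algebra.

I then turn to two applications. Theorem \ref{radul} solves Radul's problem on every compact Hausdorff space: exactness and strong exactness coincide if and only if the space is finite, and otherwise strong exactness fails on a dense set. Theorem \ref{meu} concerns Maxmin Expected Utility on a countable state space. It shows that one-sided continuity delivers countably additive priors when it is imposed on all simple acts, and that no bound on the number of outcomes is enough.

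Section \ref{pre} introduces the setting and gives an elementary example. Section \ref{construction} contains the construction and the main result. Sections \ref{compacta} and \ref{priors} treat capacities and priors. Section \ref{literature} reviews earlier work and Section \ref{conclude} closes. Appendix \ref{proofs} contains the proofs.

\section{Preliminaries}\label{pre}
\subsection{Set up}

Let $\Omega$ be a set of \textit{players} and $\Sigma$ a sigma-algebra of \textit{coalitions}. When $\Omega$ is countable, $\Sigma$ consists of all its subsets. Write $\Delta$ for the finitely additive probabilities on $\Sigma$. It is compact in the weak* topology, which is the topology of setwise convergence.

A \textit{game} is a function $v:\Sigma\to[0,1]$ with $v(\emptyset)=0$ and $v(\Omega)=1$. Its \textit{conjugate} and its \textit{core} are
\[
\bar v(B)\equiv 1-v(B^{c}),\qquad C(v)\equiv\{\mu\in\Delta:\mu(A)\geq v(A)\text{ for all }A\in\Sigma\}.
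\]
The game is \textit{exact} if for each $A\in\Sigma$ some $\mu\in C(v)$ has $\mu(A)=v(A)$. The lower envelope $A\mapsto\inf_{\mu\in M}\mu(A)$ of any nonempty $M\subseteq\Delta$ is exact, because its core is compact and contains $M$. Convex combinations of exact games are exact, by mixing the core elements that attain their values.

When $\Omega$ is countable, a summable vector $p\in\R_{+}^{\Omega}$ is identified with the measure $p(B)=\sum_{s\in B}p(s)$, and $|p|\equiv p(\Omega)$. The \textit{atomic part} of $\mu\in\Delta$ is the vector $\mu^{a}(s)\equiv\mu(\{s\})$. One has $\mu^{a}\leq\mu$, and $\mu$ is countably additive if and only if $|\mu^{a}|=1$. For an ultrafilter $\U$, let $\delta_{\U}\in\Delta$ assign one to the members of $\U$ and zero to all other sets.

\subsection{Three Continuity Conditions}

I use the following conditions on a game.\\

\textbf{Condition CG} (\textbf{C}ontinuity at the \textbf{G}rand coalition).

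If $A_{n}\uparrow\Omega$, then $v(A_{n})\to 1$.\\

\textbf{Condition CA} (\textbf{C}ontinuity from \textbf{A}bove).

If $A_{n}\downarrow A$, then $v(A_{n})\to v(A)$.\\

\textbf{Condition CE} (\textbf{C}ontinuity at the \textbf{E}mpty coalition).

If $A_{n}\downarrow\emptyset$, then $v(A_{n})\to 0$.\\

The first of these is fully understood.

\begin{theorem}[Schmeidler, 1972]
An exact game satisfies CG if and only if all elements of its core are countably additive.
\end{theorem}

For an exact game, CG therefore implies CA, which in turn implies CE. Any game with a countably additive majorant satisfies CE. Schmeidler's conjecture asserts that an exact game satisfying CE has a countably additive core element.

\subsection{Continuity at the Empty Coalition}

A folklore example shows what goes wrong on uncountable spaces. On the Borel sets of $[0,1]$, let $v(A)=1$ if $A$ is comeager and $v(A)=0$ otherwise. This game is exact and satisfies CA. However, every finite Borel measure vanishes on some comeager set, so each countably additive allocation leaves some coalition short by the entire worth of the game.

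Nothing of this kind can happen with countably many players.

\begin{proposition}\label{approx}
Let $\Omega$ be countable and $v$ exact. Then $v$ satisfies CE if and only if for each $\epsilon>0$ there is a countably additive probability $q$ with $q(A)\geq v(A)-\epsilon$ for all $A$.
\end{proposition}

The next example shows that $\epsilon$ cannot always be taken to be zero.

\begin{example}\label{easy}
Let $\Omega$ be the union of two disjoint countably infinite sets $\Omega_{1}$ and $\Omega_{2}$. Let $M$ consist of all $\mu\in\Delta$ such that $\mu(\Omega_{1})=1/2$ and
\begin{equation}\label{easycon}
\mu(\{s\}\cup F)\leq 1/2\quad\text{for all }s\in\Omega_{1}\text{ and all finite }F\subseteq\Omega_{2}.
\end{equation}
Let $v$ be the lower envelope of $M$.
\end{example}

To see that $M$ is nonempty, let $\mu_{n}$ give $1/(2n)$ to each of $n$ players in $\Omega_{1}$, give $1/2-1/(2n)$ to one player in $\Omega_{2}$, and place the remaining $1/(2n)$ on a free ultrafilter containing $\Omega_{2}$. Then $\mu_{n}\in M$. Since $\mu_{n}$ leaves only $1/(2n)$ outside a finite set, $v$ satisfies CE.

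Each condition defining $M$ bounds the measure of a coalition, so $C(v)=M$. If $\mu\in M$ were countably additive, letting $F$ increase to $\Omega_{2}$ in \eqref{easycon} would give $\mu(\{s\})=0$ for every $s\in\Omega_{1}$. This contradicts $\mu(\Omega_{1})=1/2$.

The example works because the game itself distinguishes $\Omega_{2}$ from its finite subsets. For a player $s\in\Omega_{1}$ in the support of $\mu_{1}$, one has $\bar v(\{s\}\cup\Omega_{2})=1$, whereas $\bar v(\{s\}\cup F)\leq1/2$ for finite $F\subseteq\Omega_{2}$. So CA fails. Under CA, the conjugate of every coalition is the supremum over its finite subsets, and one might expect the difficulty to disappear. The next section shows that it does not.

\section{An Exact Game without a Majorant}\label{construction}
\subsection{Construction}

The players are divided into finite blocks. For $n\geq1$, put $m_{n}\equiv2^{10n}$ and
\begin{equation}\label{block}
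I_{n}\equiv\Big\{x\in\{0,1,\dots,n\}^{m_{n}}:\ \#\{i:x_{i}\geq j\}\leq2^{1-j}m_{n}\ \text{ for }j=1,\dots,n\Big\}.
\end{equation}
The set of players is the disjoint union $\Omega_{*}\equiv\bigcup_{n}I_{n}$. One can think of $x_{i}$ as the grade of player $x$ in subject $i$. The restriction in \eqref{block} says that no player has many high grades.

Let $P_{n}$ be the polytope of vectors $p\in\R_{+}^{I_{n}}$ satisfying
\begin{equation}\label{poly}
p(\{x\in I_{n}:x_{i}<j\})\leq1-2^{-j}\quad\text{for all }1\leq i\leq m_{n}\text{ and }1\leq j\leq n+1.
\end{equation}
The constraints with $j=n+1$ say that $|p|\leq1-2^{-n-1}$. Regard each $p\in P_{n}$ as a measure on $\Omega_{*}$ that vanishes outside $I_{n}$.

\begin{definition}\label{game}
For $B\subseteq\Omega_{*}$, let
\[
\varphi_{n}(B)\equiv\max_{p\in P_{n}}p(B),\qquad\varphi(B)\equiv\sup_{n}\varphi_{n}(B).
\]
The game $v_{*}$ is given by $v_{*}(A)\equiv1-\varphi(A^{c})$.
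\end{definition}

Every $p\in P_{n}$ has mass less than one. It is therefore not evident that $v_{*}$ is exact, or even that $v_{*}(\emptyset)=0$. Both facts are part of the theorem below.

\subsection{The Main Result}

\begin{theorem}\label{main}
The function $v_{*}$ is an exact game on the countable set $\Omega_{*}$. It satisfies CA, and it has no countably additive majorant.
\end{theorem}

Two properties of the blocks drive the result. Against any given measure, there is a subject in which high grades are rare. But against any small number of weightings of the subjects, there is a single player who does well under all of them. The first property rules out majorants, and the second gives exactness.

\begin{proof}[Sketch of proof of Theorem \ref{main}]
The argument has four steps.\\

\underline{Step 1.} If $n$ sets cover $I_{n}$, then one of them has $\varphi_{n}\geq1-2^{1-n}$. Otherwise, linear programming duality assigns to each set a weighting under which all of its members have low grades. A suitable random player then escapes all $n$ sets at once.\\

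\underline{Step 2.} Consequently, finitely many sets with $\varphi<1$ cannot cover $\Omega_{*}$, and there is an ultrafilter $\U$ all of whose members have $\varphi=1$. Placing the missing mass of any $p\in P_{n}$ on $\U$ gives a core element, and these elements have lower envelope $v_{*}$.\\

\underline{Step 3.} The function $\varphi$ is a supremum of finitely supported measures, which gives CA.\\

\underline{Step 4.} Choose one subject in each block and collect the players whose grade in it is at least $j$. The resulting coalition is worth at least $2^{-j}$ and meets only the blocks $n\geq j$. For a countably additive $q$, the subjects can be chosen so that this coalition receives at most $2^{1-j}q(\bigcup_{n\geq j}I_{n})$, which is less than $2^{-j}$ for large $j$.
\end{proof}

Having no majorant is a property that survives mixing with any other game. This extends the theorem as follows.

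\begin{corollary}\label{dense}
Let $\Sigma$ be an infinite sigma-algebra. Among the exact games on $\Sigma$ satisfying CA, those without a countably additive majorant form a nonempty set that is dense in the supremum norm. The same is true with CE in place of CA. In particular, Schmeidler's conjecture holds on $(\Omega,\Sigma)$ if and only if $\Sigma$ is finite.
\end{corollary}

\textbf{Remark.} Proposition \ref{approx} applies to $v_{*}$. So one unit of payoff, divided among individual players, can satisfy every coalition up to any $\epsilon>0$. By Theorem \ref{main}, no finite amount can satisfy every coalition exactly.

\section{Exact Capacities on Compacta}\label{compacta}

Let $X$ be a compact Hausdorff space and $PX$ the set of regular Borel probabilities on $X$, with the weak* topology. I follow the terminology of \citet{Radul2026}. A capacity $\nu$, defined on the closed subsets of $X$, is \textit{exact} if there is a nonempty compact convex $K\subseteq PX$ such that
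\begin{equation}\label{env}
\nu(A)=\inf_{m\in K}m(A)\quad\text{for every closed }A\subseteq X.
\end{equation}
Every such $K$ defines an upper-semicontinuous capacity in this way \citep[Proposition 1]{Radul2026}. The \textit{core} of $\nu$ consists of all $m\in PX$ with $m(A)\geq\nu(A)$ for every closed $A$. The capacity is \textit{strongly exact} if for each closed $A$ some core element has $m(A)=\nu(A)$.

Capacities carry the topology generated by the sets $\{\nu:\nu(F)<r\}$ for closed $F$ and $\{\nu:\nu(O)>r\}$ for open $O$. Here $\nu(O)$ is the supremum of $\nu$ over the closed subsets of $O$.

The map $m\mapsto m(A)$ is only upper semicontinuous, so the infimum in \eqref{env} need not be attained in $K$. The core, however, may be much larger than $K$. Radul proves that convex capacities are strongly exact, and his Problem 1 asks whether all exact capacities are. The following theorem gives the answer for every space.

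\begin{theorem}\label{radul}
On a compact Hausdorff space $X$, every exact capacity is strongly exact if and only if $X$ is finite. If $X$ is infinite, the exact capacities that are not strongly exact are dense among the exact capacities.
\end{theorem}

The proof places the players at the points of a discrete subset of $X$. The accumulation points of this subset form a closed set of capacity zero, and a core element vanishing on it would provide a countably additive majorant. The game in Example \ref{easy} already gives one counterexample in this way. Theorem \ref{main} is what allows a counterexample to be mixed, with arbitrarily small weight, into another capacity.

\section{Countably Additive Priors}\label{priors}

Now read $\Omega$ as a countably infinite state space. A \textit{simple act} is a function $f:\Omega\to\R$ with finitely many values, measured in utility. Under Maxmin Expected Utility \citep{GS1989}, a nonempty compact convex set $C\subseteq\Delta$ of priors gives $f$ the value
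\[
U(f)\equiv\min_{\mu\in C}\int f\,d\mu.
\]
For each integer $k\geq2$, consider the following requirement.\\

\textbf{Condition CA-$k$} (\textbf{C}ontinuity from \textbf{A}bove with $k$ outcomes).

If $f_{n}\downarrow f$ pointwise and all these acts take values in one set of at most $k$ numbers, then $U(f_{n})\to U(f)$.\\

CA-$2$ concerns bets, and it says precisely that the lower envelope of $C$ satisfies CA. Taking $C=C(v_{*})$ thus gives a decision-maker who satisfies CA-$2$ and has no countably additive prior. Moreover, for every countably additive probability there is a bet that she values strictly above its expectation. It is natural to ask whether more outcomes help.

\begin{theorem}\label{meu}
Let $\Omega$ be countably infinite.
\begin{enumerate}
\item[(i)] CA-$k$ holds for all $k$ if and only if the countably additive priors are weak* dense in $C$.
\item[(ii)] For every $k\geq2$, there is a set of priors that satisfies CA-$k$ and contains no countably additive prior.
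\end{enumerate}
\end{theorem}

Part (i) is a Baire category argument, included to show where the boundary lies. Its proof adds a large prize on a shrinking event, which can double the number of outcomes. Part (ii) shows that acts with arbitrarily many outcomes are really needed, even to obtain a single countably additive prior.

\section{Related Literature}\label{literature}

\subsection{Countably Additive Cores}

\citet{Kannai1969} studies conditions for a game to have a countably additive core element. Exact games, the characterization through CG, and the conjecture about CE are due to \citet{Schmeidler1972}. On uncountable spaces, \citet{Kindler1989} relates the countably additive core of a convex game to the problem of extending measures. I make no claim of novelty for the failure of the conjecture on such spaces. To my knowledge, the countable case has not been settled before.

The positive result for convex games follows from \citet{Delbaen1974}: a convex game agrees with some core element along any chain of coalitions. With countably many players, apply this to a decreasing sequence of cofinite sets with empty intersection. Under CE the resulting core element is countably additive. Corollary \ref{dense} shows that this conclusion can be lost under arbitrarily small perturbations within the exact games.

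\citet{EMM1998} prove that a continuous superadditive game with countably many players has a nonempty least core of countably additive measures. For $v_{*}$, continuity from above leaves the least excess over countably additive allocations equal to zero and unattained. The work closest to Section \ref{compacta} is \citet{Radul2026}, who introduces the two notions of exactness and proves strong exactness for convex capacities.

\subsection{Continuity and Multiple Priors}

\citet{CMMT2005} show that monotone continuity of a maxmin preference corresponds to countable additivity of all its priors. The conditions of Section \ref{priors} are one-sided and weaker. The device of paying a large prize outside an event, so that the minimum is governed by the priors giving that event the most probability, appears in \citet{Cheng2019}. I use it in the proof of Theorem \ref{meu}(i).

\subsection{Submeasures and Covering Numbers}

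The function $\varphi$ is a lower semicontinuous submeasure on a countable set. Building such submeasures from finite blocks, in which a family of sets covers well fractionally but badly integrally, goes back to \citet{Mazur1991}; see also \citet{Farah2000}. The duality between measures and fractional covers is that of \citet{Kelley1959}. In those constructions the aim is usually a submeasure that dominates few measures. Here $\varphi$ is the supremum of the measures it dominates, and the gap between the two kinds of covering is used to find room for their missing mass.

\section{Concluding Remarks}\label{conclude}

With countably many players, continuity at the empty coalition guarantees that the mass escaping to infinity can be made small. It does not guarantee that this mass can be eliminated. Requiring continuity from above at every coalition does not repair this, and neither does a subsidy to the grand coalition. The same obstruction separates exact from strongly exact capacities on every infinite compactum.

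One question is left open here. The sets of priors in Theorem \ref{meu}(ii) are not constructed as cores of games. I do not know whether, for $k\geq3$, the core of an exact game can satisfy CA-$k$ and contain no countably additive element.

\newpage
\begin{appendices}

\section{Proofs of Results}\label{proofs}

\subsection{Proof of Proposition \ref{approx}}

\textbf{Sufficiency of CE.} Choose a nonempty finite $F$ with $v(F^{c})<\epsilon$, and then $\mu\in C(v)$ with $\mu(F^{c})=v(F^{c})$. Obtain $q$ from $\mu$ by moving the mass of $F^{c}$ to a point of $F$. Then $q(A)\geq\mu(A\cap F)\geq\mu(A)-\epsilon\geq v(A)-\epsilon$.

\textbf{Necessity of CE.} If $A_{n}\downarrow\emptyset$, then $\limsup_{n}v(A_{n})\leq\lim_{n}q(A_{n})+\epsilon=\epsilon$, and $\epsilon$ is arbitrary.\qed

\subsection{Proof of Theorem \ref{main}}

\underline{Step 1.} I first prove the covering property of the blocks.

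\begin{lemma}\label{cover}
If $B_{1},\dots,B_{n}\subseteq\Omega_{*}$ cover $I_{n}$, then $\max_{l}\varphi_{n}(B_{l})\geq1-2^{1-n}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cover}]
Write $m=m_{n}$, and suppose that $\varphi_{n}(B_{l})<1-2^{1-n}$ for every $l$.

\textbf{Dual weights.} The number $\varphi_{n}(B_{l})$ is the value of a feasible and bounded linear program with constraints \eqref{poly}. By duality there are weights $w^{l}_{ij}\geq0$, for $1\leq i\leq m$ and $1\leq j\leq n+1$, such that
\begin{equation}\label{dual}
\sum_{i,j}w^{l}_{ij}(1-2^{-j})=\varphi_{n}(B_{l})
\qquad\text{and}\qquad
g^{l}(x)\equiv\sum_{i,j}w^{l}_{ij}\one\{x_{i}<j\}\geq1\ \text{ on }B_{l}\cap I_{n}.
\end{equation}
Let $W^{l}_{i}\equiv\sum_{j}w^{l}_{ij}$. Since $1-2^{-j}\geq1/2$, one has $\sum_{i}W^{l}_{i}\leq2$. Put
\[
\tau\equiv\frac{1}{8n4^{n}},\qquad H\equiv\{i:W^{l}_{i}>\tau\text{ for some }l\}.
\]
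Using $n^{2}\leq4^{n}$,
\begin{equation}\label{heavy}
|H|\leq\frac{2n}{\tau}=16n^{2}4^{n}\leq2^{4n+4}\leq2^{9n-1}=2^{-n-1}m.
\end{equation}

\textbf{A random player.} Define a random $\xi\in\{0,\dots,n\}^{m}$ with independent coordinates. Let $\xi_{i}=n$ for $i\in H$. For $i\notin H$, let $\Pr(\xi_{i}\geq j)=2^{-j}$ for $j=0,\dots,n$.

For every $i$ and every $1\leq j\leq n$, one has $\Pr(\xi_{i}<j)\leq1-2^{-j}$. For $j=n+1$, this probability exceeds $1-2^{-j}$ by $2^{-n-1}$. Hence \eqref{dual} gives
\[
\mathbb{E}\,g^{l}(\xi)\leq\varphi_{n}(B_{l})+2\cdot2^{-n-1}<1-2^{-n}.
\]
The contribution of coordinate $i$ to $g^{l}(\xi)$ lies in $[0,W^{l}_{i}]$, and it is constant if $i\in H$. Therefore
\[
\operatorname{Var}g^{l}(\xi)\leq\sum_{i\notin H}(W^{l}_{i})^{2}\leq2\tau.
\]
By Chebyshev's inequality, $\Pr(g^{l}(\xi)\geq1)\leq2\tau4^{n}=1/(4n)$. So with probability at least $3/4$, one has $g^{l}(\xi)<1$ for all $l$.

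\textbf{Membership in the block.} For $1\leq j\leq n$, let $N_{j}\equiv\#\{i\notin H:\xi_{i}\geq j\}$. Its mean and its variance are at most $2^{-j}m$, so
\[
\Pr\Big(N_{j}\geq\tfrac{3}{2}\,2^{-j}m\Big)\leq\frac{2^{j+2}}{m}.
\]
These bounds sum to at most $2^{n+3}/m\leq1/64$. When none of these events occurs, \eqref{heavy} yields
\[
\#\{i:\xi_{i}\geq j\}\leq\tfrac{3}{2}\,2^{-j}m+2^{-n-1}m\leq2^{1-j}m\quad\text{for }j=1,\dots,n,
\]
that is, $\xi\in I_{n}$.

It follows that some $x\in I_{n}$ has $g^{l}(x)<1$ for all $l$. By \eqref{dual}, this $x$ belongs to none of the sets $B_{l}$, a contradiction.
\end{proof}

\underline{Step 2.} The function $v_{*}$ is an exact game.

Let $\mathcal{J}\equiv\{B\subseteq\Omega_{*}:\varphi(B)<1\}$. Suppose $B_{1},\dots,B_{r}\in\mathcal{J}$ cover $\Omega_{*}$. After adding empty sets, Lemma \ref{cover} gives $\max_{l}\varphi(B_{l})\geq1-2^{1-n}$ for every $n\geq r$, which is impossible. Thus the complements of the members of $\mathcal{J}$ have the finite intersection property, and some ultrafilter $\U$ contains all of them. No member of $\U$ lies in $\mathcal{J}$, so
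\begin{equation}\label{ultra}
\varphi(B)=1\quad\text{for all }B\in\U.
\end{equation}

For $p\in\bigcup_{n}P_{n}$, define
\[
\mu_{p}\equiv p+(1-|p|)\delta_{\U}\in\Delta.
\]
If $B\in\U$, then $\mu_{p}(B)\leq1=\varphi(B)$ by \eqref{ultra}. If $B\notin\U$, then $\mu_{p}(B)=p(B)\leq\varphi(B)$. In the other direction, $\sup_{p}\mu_{p}(B)\geq\sup_{p}p(B)=\varphi(B)$. Hence $\varphi=\sup_{p}\mu_{p}$. Taking complements, $v_{*}$ is the lower envelope of the probabilities $\mu_{p}$, and so it is an exact game.\\

\underline{Step 3.} The game $v_{*}$ satisfies CA.

Let $A_{k}\downarrow A$. Each $p\in\bigcup_{n}P_{n}$ has finite support, so $p(A_{k}^{c})\uparrow p(A^{c})$. Interchanging the suprema over $p$ and $k$ gives $\varphi(A_{k}^{c})\uparrow\varphi(A^{c})$. Thus $v_{*}(A_{k})\downarrow v_{*}(A)$.\\

\underline{Step 4.} The game $v_{*}$ has no countably additive majorant.

Let $q$ be a finite countably additive measure on $\Omega_{*}$, and fix $j\geq1$. For $n\geq j$, the definition \eqref{block} gives
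\[
\sum_{i=1}^{m_{n}}q(\{x\in I_{n}:x_{i}\geq j\})=\sum_{x\in I_{n}}q(x)\,\#\{i:x_{i}\geq j\}\leq2^{1-j}m_{n}\,q(I_{n}).
\]
So there is an index $i_{n}$ with $q(\{x\in I_{n}:x_{i_{n}}\geq j\})\leq2^{1-j}q(I_{n})$. Let
\[
A_{j}\equiv\bigcup_{n\geq j}\{x\in I_{n}:x_{i_{n}}\geq j\}.
\]
By countable additivity,
\begin{equation}\label{small}
q(A_{j})\leq2^{1-j}\sum_{n\geq j}q(I_{n}).
\end{equation}

Now take any $p\in P_{n}$. If $n\geq j$, then $p(A_{j}^{c})=p(\{x\in I_{n}:x_{i_{n}}<j\})\leq1-2^{-j}$ by \eqref{poly}. If $n<j$, then $p(A_{j}^{c})\leq|p|\leq1-2^{-n-1}\leq1-2^{-j}$. Hence $\varphi(A_{j}^{c})\leq1-2^{-j}$, which means $v_{*}(A_{j})\geq2^{-j}$.

Since $q$ is finite, $\sum_{n\geq j}q(I_{n})<1/2$ for large $j$. For such $j$, \eqref{small} gives $q(A_{j})<2^{-j}\leq v_{*}(A_{j})$.\qed

\subsection{Proof of Corollary \ref{dense}}

An infinite sigma-algebra contains a partition of $\Omega$ into countably infinitely many nonempty sets. Index it as $\{E_{s}\}_{s\in\Omega_{*}}$, choose $\omega_{s}\in E_{s}$, and define
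\[
v'(A)\equiv v_{*}(\{s:\omega_{s}\in A\}),\qquad A\in\Sigma.
\]
This game is the lower envelope of the images of the elements of $C(v_{*})$ under $s\mapsto\omega_{s}$. So it is exact, and it inherits CA from $v_{*}$. If $q$ were a countably additive majorant of $v'$, then $T\mapsto q(\bigcup_{s\in T}E_{s})$ would be one of $v_{*}$. Hence $v'$ has none.

Let $w$ be an exact game satisfying CA (respectively CE), and let $\alpha\in(0,1]$. The game $w_{\alpha}\equiv(1-\alpha)w+\alpha v'$ is exact, satisfies the same condition, and is within $\alpha$ of $w$. If $q$ were a countably additive majorant of $w_{\alpha}$, then $q/\alpha$ would be one of $v'$. This proves density. Finally, if $\Sigma$ is finite, every core element is countably additive.\qed

\subsection{Proof of Theorem \ref{radul}}

If $X$ is finite, then $m\mapsto m(A)$ is continuous. The infimum in \eqref{env} is then attained in $K$, which is contained in the core. From now on let $X$ be infinite. Exact capacities exist, so it suffices to prove the density statement.\\

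\underline{Step 1.} Placing the players in $X$.

An infinite Hausdorff space contains an infinite sequence of pairwise disjoint nonempty open sets. Index these as $\{O_{s}\}_{s\in\Omega_{*}}$ and choose $x_{s}\in O_{s}$. Let $D\equiv\{x_{s}:s\in\Omega_{*}\}$, let $Y$ be its closure, and let $L\equiv Y\setminus D$.

The open set $O_{s}\setminus\{x_{s}\}$ misses $D$, so $O_{s}\cap Y=\{x_{s}\}$. Consequently, for every $T\subseteq\Omega_{*}$ the set
\[
Y_{T}\equiv L\cup\{x_{s}:s\in T\}=Y\setminus\bigcup_{s\notin T}O_{s}
\]
is closed. In particular $L$ is closed. It has empty interior, because any open set meeting $L$ also meets $D$.\\

\underline{Step 2.} Transferring the game.

For $\mu\in C(v_{*})$, the Riesz representation theorem gives $\hat\mu\in PX$ with
\[
\int h\,d\hat\mu=\int h(x_{s})\,d\mu(s)\quad\text{for every continuous }h:X\to\R.
\]
The map $\mu\mapsto\hat\mu$ is affine and continuous, so its image $K_{*}$ is nonempty, compact and convex. Let $\nu_{*}$ be the exact capacity defined by $K_{*}$.

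For closed $A$, regularity implies that $\hat\mu(A)$ is the infimum of $\int h\,d\hat\mu$ over continuous $h\geq\one_{A}$. Hence $\hat\mu(A)\geq\mu(\{s:x_{s}\in A\})$. Applied to $A=Y_{T}$, this gives
\begin{equation}\label{transfer}
\nu_{*}(Y_{T})\geq v_{*}(T)\quad\text{for all }T\subseteq\Omega_{*}.
\end{equation}
Applied to $A=\{x_{s}:s\in F\}$ for a finite $F\subseteq\Omega_{*}$, it gives $\hat\mu(L)\leq1-\mu(F)=\mu(F^{c})$. By exactness of $v_{*}$, it follows that $\nu_{*}(L)\leq v_{*}(F^{c})$. Letting $F$ increase to $\Omega_{*}$ and using CE, one obtains $\nu_{*}(L)=0$.\\

\underline{Step 3.} Approximating a given exact capacity.

Let $\nu_{0}$ be exact, defined by $K_{0}$. Fix a basic neighborhood of $\nu_{0}$, given by finitely many conditions $\nu(F_{a})<r_{a}$ with $F_{a}$ closed and $\nu(V_{b})>t_{b}$ with $V_{b}$ open. For each $b$, choose a closed $G_{b}\subseteq V_{b}$ with $\nu_{0}(G_{b})>t_{b}$. By normality, choose an open $W_{b}$ with $G_{b}\subseteq W_{b}\subseteq\overline{W_{b}}\subseteq V_{b}$.

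The set of $m\in PX$ with $m(W_{b})>t_{b}$ for all $b$ is open, and it contains $K_{0}$. Since $X\setminus L$ is dense in $X$, the finitely supported probabilities on $X\setminus L$ are dense in $PX$. So there is $m_{1}\in PX$ with $m_{1}(L)=0$ and $m_{1}(W_{b})>t_{b}$ for all $b$.

Let $K_{1}$ be the convex hull of $K_{0}\cup\{m_{1}\}$, which is compact. It defines the exact capacity $\nu_{1}=\min\{\nu_{0},m_{1}\}$, and
\[
\nu_{1}(L)=0,\qquad\nu_{1}(F_{a})<r_{a},\qquad\nu_{1}(\overline{W_{b}})>t_{b}.
\]
For $\alpha\in(0,1]$, the compact convex set $(1-\alpha)K_{1}+\alpha K_{*}$ defines the exact capacity
\[
\nu_{\alpha}\equiv(1-\alpha)\nu_{1}+\alpha\nu_{*}.
\]
It differs from $\nu_{1}$ by at most $\alpha$ on every closed set. So it lies in the given neighborhood when $\alpha$ is small. Moreover $\nu_{\alpha}(L)=0$.\\

\underline{Step 4.} The capacity $\nu_{\alpha}$ is not strongly exact.

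Suppose that some $m$ in its core has $m(L)=0$. Define $q(s)\equiv m(\{x_{s}\})/\alpha$. For every $T\subseteq\Omega_{*}$, countable additivity of $m$ and \eqref{transfer} give
\[
q(T)=\frac{m(Y_{T})}{\alpha}\geq\frac{\nu_{\alpha}(Y_{T})}{\alpha}\geq\nu_{*}(Y_{T})\geq v_{*}(T).
\]
Thus $q$ is a countably additive majorant of $v_{*}$, contrary to Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{meu}}

Identify $\Omega$ with $\{1,2,\dots\}$.\\

\textbf{Part (i).} If the countably additive priors are dense in $C$, then $U(f)$ is the infimum of $\int f\,d\mu$ over those priors. For $f_{n}\downarrow f$, dominated convergence and an interchange of infima give $U(f_{n})\downarrow U(f)$.

Conversely, assume CA-$k$ for all $k$. For $\epsilon>0$, let
\[
G_{\epsilon}\equiv\{\mu\in C:|\mu^{a}|>1-\epsilon\}.
\]
This set is convex. It is open in $C$, being the union over finite $F$ of the sets where $\mu(F)>1-\epsilon$.

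Suppose that some $\mu_{0}\in C$ is outside the closure of $G_{\epsilon}$. By the separation theorem, there are a simple act $f$ and $\eta>0$ such that
\[
\int f\,d\mu\geq c\equiv\int f\,d\mu_{0}+\eta\quad\text{for all }\mu\in G_{\epsilon}.
\]
(If $G_{\epsilon}$ is empty, take $f=0$ and $\eta=1$.) Choose $z>0$ with $\min f+z\epsilon\geq c$, and let $f_{n}\equiv f+z\one_{\{n,n+1,\dots\}}$. These acts decrease to $f$ and take values in a fixed finite set.

If $\mu\in G_{\epsilon}$, then $\int f_{n}\,d\mu\geq c$ because $f_{n}\geq f$. If $\mu\in C\setminus G_{\epsilon}$, then every cofinite set has probability at least $\epsilon$, so $\int f_{n}\,d\mu\geq\min f+z\epsilon\geq c$. Hence $U(f_{n})\geq c\geq U(f)+\eta$ for all $n$, a contradiction.

So each $G_{\epsilon}$ is open and dense in the compact Hausdorff space $C$. By Baire's theorem $\bigcap_{r\geq1}G_{1/r}$ is dense, and its elements are countably additive.\\

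\textbf{Part (ii).} Let $Q_{k}$ be the set of $p\in[0,1]^{\Omega}$ with at most $k$ nonzero coordinates such that
\[
p(1)+\dots+p(n)\leq\frac{n}{n+1}\quad\text{for all }n.
\]
This set is compact in the product topology, and $|p|<1$ for each $p\in Q_{k}$. Fix a free ultrafilter $\U$, put $\mu_{p}\equiv p+(1-|p|)\delta_{\U}$, and let $C$ be the closed convex hull of $\{\mu_{p}:p\in Q_{k}\}$.\\

\underline{Step 1.} No prior in $C$ is countably additive.

The barycenters of the Borel probabilities on $Q_{k}$ form a compact convex subset of $[0,1]^{\Omega}$ containing $Q_{k}$. The map $\mu\mapsto\mu^{a}$ is affine and continuous, and it sends $\mu_{p}$ to $p$. So for every $\mu\in C$ there is a Borel probability $\lambda$ on $Q_{k}$ with $\mu^{a}=\int p\,d\lambda(p)$. By monotone convergence, $|\mu^{a}|=\int|p|\,d\lambda(p)<1$.\\

\underline{Step 2.} If $g\geq0$ takes at most $k$ values, then
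\begin{equation}\label{fill}
\sup_{p\in Q_{k}}\int g\,d\mu_{p}=\sup_{p\in Q_{k}}\int g\,dp.
\end{equation}

The left side is clearly at least the right side. For the reverse inequality, fix $p\in Q_{k}$ and let $a$ be the value for which $\{g=a\}\in\U$. This set is infinite.

For each value $b>a$ that $g$ takes on the support of $p$, move all the mass of $p$ on $\{g=b\}$ to the largest support point in that set. Delete the mass on $\{g\leq a\}$, and call the result $p'$. It has at most $k-1$ nonzero coordinates, its partial sums do not exceed those of $p$, and
\[
\int g\,d\mu_{p}\leq\int g\,dp'+a(1-|p'|).
\]
Take $N$ beyond the support of $p$ with $g(N)=a$. Add to $p'$ the mass $N/(N+1)-|p'|\geq0$ at the point $N$. The resulting vector $p''$ lies in $Q_{k}$, and
\[
\int g\,dp''\geq\int g\,d\mu_{p}-\frac{a}{N+1}.
\]
Since $N$ can be arbitrarily large, \eqref{fill} follows.\\

\underline{Step 3.} The set $C$ satisfies CA-$k$.

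Let $f_{n}\downarrow f$, with all values in a set $Z$ of at most $k$ numbers, and let $z\equiv\max Z$. The functions $g_{n}\equiv z-f_{n}$ are nonnegative and increase to $g\equiv z-f$. Using \eqref{fill} twice,
\[
\sup_{n}\,(z-U(f_{n}))=\sup_{n}\sup_{p\in Q_{k}}\int g_{n}\,dp=\sup_{p\in Q_{k}}\int g\,dp=z-U(f).
\]
Therefore $U(f_{n})\downarrow U(f)$.\qed

\end{appendices}

\newpage
\begin{thebibliography}{99}

\bibitem[Chateauneuf et~al.(2005)]{CMMT2005}
Chateauneuf, A., F. Maccheroni, M. Marinacci, and J.-M. Tallon (2005). Monotone continuous multiple priors. \textit{Economic Theory} 26, 973--982.

\bibitem[Cheng(2019)]{Cheng2019}
Cheng, X. (2019). Relative maximum likelihood updating of ambiguous beliefs. arXiv preprint.

\bibitem[Delbaen(1974)]{Delbaen1974}
Delbaen, F. (1974). Convex games and extreme points. \textit{Journal of Mathematical Analysis and Applications} 45, 210--233.

\bibitem[Einy et~al.(1998)]{EMM1998}
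Einy, E., D. Monderer, and D. Moreno (1998). The least core, kernel and bargaining sets of large games. \textit{Economic Theory} 11, 585--601.

\bibitem[Farah(2000)]{Farah2000}
Farah, I. (2000). Analytic quotients: theory of liftings for quotients over analytic ideals on the integers. \textit{Memoirs of the American Mathematical Society} 148, no.~702.

\bibitem[Gilboa and Schmeidler(1989)]{GS1989}
Gilboa, I., and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \textit{Journal of Mathematical Economics} 18, 141--153.

\bibitem[Kannai(1969)]{Kannai1969}
Kannai, Y. (1969). Countably additive measures in cores of games. \textit{Journal of Mathematical Analysis and Applications} 27, 227--240.

\bibitem[Kelley(1959)]{Kelley1959}
Kelley, J. L. (1959). Measures on Boolean algebras. \textit{Pacific Journal of Mathematics} 9, 1165--1177.

\bibitem[Kindler(1989)]{Kindler1989}
Kindler, J. (1989). The sigma-core of convex games and the problem of measure extension. \textit{Manuscripta Mathematica} 66, 97--108.

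\bibitem[Mazur(1991)]{Mazur1991}
Mazur, K. (1991). $F_{\sigma}$-ideals and $\omega_{1}\omega_{1}^{*}$-gaps in the Boolean algebras $P(\omega)/I$. \textit{Fundamenta Mathematicae} 138, 103--111.

\bibitem[Radul(2026)]{Radul2026}
Radul, T. (2026). On exact capacities. arXiv:2603.20478.

\bibitem[Schmeidler(1972)]{Schmeidler1972}
Schmeidler, D. (1972). Cores of exact games, I. \textit{Journal of Mathematical Analysis and Applications} 40, 214--225.

\end{thebibliography}

\end{document}
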